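# A short proof of Ebeling's theorem on Fuchsian singularities and the Leech lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling proved that the modified monodromy polynomial of a Fuchsian complete intersection singularity, multiplied by its Saito dual, is the characteristic polynomial of an automorphism of the Leech lattice. His proof inspects a list of 61 singularities. We show that four numerical properties suffice, and we derive them without classifying the singularities. We also construct the automorphisms, so the character table of Conway's group is not needed.

## 1. Introduction

Write $[m]=1-t^m$. The *Saito dual* of $\phi=\prod_{m\mid h}[m]^{\chi_m}$ is $\phi^*=\prod_{m\mid h}[h/m]^{-\chi_m}$. The *Frame shape* of a lattice isometry $\gamma$ is $\det(1-t\gamma)$, written as such a product.

A *Fuchsian singularity* is $X=\operatorname{Spec}\bigoplus_k A_k$, where $A_k$ is the space of automorphic forms of weight $2k$ for a cocompact Fuchsian group of signature $(g;\alpha_1,\dots,\alpha_r)$. Suppose that $X$ is an isolated complete intersection singularity (ICIS). Embed it minimally in $\mathbb C^n$, with weights $w_j$ and equations of degrees $d_1\le\dots\le d_{n-2}=h$. Let $f$ be the last equation and $\phi_M$ the characteristic polynomial of the monodromy.

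Ebeling [E] defines a symbol $\pi$ from the following normal forms, in which $p,q\ge2$.

| Type | Equations | $\pi$ |
|---|---|---|
| H | $f$ arbitrary, $n=3$ | $\phi_M$ |
| Q | $f_1=z_1z_4+z_2z_3$, $f$ arbitrary | $\phi_M/[1]$ |
| A | $f_1=z_1^q+z_2z_3$, $\ f=f'(z_1,z_2,z_3)+z_4^p$, $\ q\mid h$ | $\dfrac{\phi_M\,[q]^p}{[1]^{p-1}[\operatorname{lcm}(p,q)]^{\gcd(p,q)}}$ |

His further form (B), with equations $z_1^q+(z_2-z_3)z_4$ and $az_1^q+z_2(z_3-z_4)$, is type A with $p=2$: replace $z_3$ by $z_2-z_3$ and complete the square in $z_2$.

For three quadrics in $\mathbb C^5$ he sets $\pi=[2]^{16}/[1]^8$. Then $\pi\pi^*=[2]^{24}/[1]^{24}$ is the Frame shape of $-1$, so we leave this case aside.

A singularity not in normal form takes the symbol of one in normal form with the same signature. The Appendix shows that such a representative always exists.

**Theorem 1** ([E, Theorem 5]). *For every Fuchsian ICIS, $\pi\pi^*$ is self-dual of degree 24 and is the Frame shape of an automorphism of the Leech lattice.*

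**Previous work.** Saito [Sa] observed this for Arnold's 14 exceptional singularities. Ebeling extended it to the singularities of the Ebeling–Wall duality [E1], and then to all Fuchsian ICIS [E]. The proof in [E] is the only one I know. It uses classifications and results of Dolgachev, Sherbak, Wagreich, Laufer and Van Dyke to list 61 cases. Each product $\pi\pi^*$ is then located among the Frame shapes of Conway's group [Ko].

**What is new.** Theorem 1 follows from the next two statements, for every choice of normal form.

**Proposition 2.** *In types H, Q and A, the self-dual function $\Pi=\pi\pi^*=\prod_{m\mid h}[m]^{\chi_m}$ has the following properties:*

1. *$\deg\Pi=24$;*
2. *$\chi_h\ge2$;*
3. *$\Pi(1)$ is a rational square;*
4. *$\Pi$ is a polynomial.*

**Theorem 3.** *Every self-dual $\Pi$ with properties 1–4 is the Frame shape of an automorphism of the Leech lattice.*

Proposition 2 rests on one Euler characteristic count and one Laurent expansion (§2). Theorem 3 involves no singularities, and the finite check that remains is a short table of linear equations (§3). If one quotes Kondo's list [Ko], as [E] does, the proof ends there. Section 4 replaces that list by direct constructions.

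## 2. Proof of Proposition 2

The curve $Z=(X\setminus0)/\mathbb C^*$ has genus $g$. The isotropy groups have orders $\alpha_1,\dots,\alpha_r$ over $r$ points and are trivial elsewhere. Put
$$\psi=[1]^{2-2g-r}\prod_i[\alpha_i]=\prod_m[m]^{b_m}.$$
Thus $b_m$ is the Euler characteristic of the part of $Z$ with isotropy order $m$. We have $\sum b_m=2-2g$, and $v:=-\sum b_m/m$ is positive because the group is Fuchsian.

### Step 1. A formula for $\pi^*$

We count orbits, in the spirit of Ebeling and Gusein-Zade [EG]. Write $e$ for the Euler characteristic.

Let $W=\mathbb C^3$ in type H and $W=\{f_1=0\}$ otherwise. The element $\sigma=\exp(2\pi i/h)\in\mathbb C^*$ acts on $V=W\cap\{f=1\}$. The quotient is $\mathbb PW\setminus Z$, where $\mathbb PW=(W\setminus0)/\mathbb C^*$.

Let $Y_m$ be the part of this quotient with isotropy order $m$. It is empty unless $m\mid h$, and the $\sigma$-orbits over it have length $h/m$. The Lefschetz number of $\sigma^k$ is $e(V^{\sigma^k})$, so
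$$\zeta:=\prod_i\det\big(1-t\sigma\mid H^i(V)\big)^{(-1)^i}=\prod_{m\mid h}[h/m]^{e(Y_m)}.$$

Stratify $\mathbb PW$ according to which coordinates vanish. Each stratum is an algebraic torus with constant isotropy. Only the zero-dimensional strata have nonzero Euler characteristic, and these are the coordinate axes contained in $W$. Removing $Z$ gives
$$\zeta^*=\psi\Big/\prod_{z_j\text{-axis}\,\subset\,W}[w_j].\tag{1}$$

We claim that $\zeta=[1]\Delta$ for a polynomial $\Delta$. In types H and Q, $V$ is the Milnor fibre, a bouquet of 2-spheres (Milnor, Hamm [H]). So $\Delta=\phi_M$.

In type A, let $V'=V\cap\{z_4=0\}$, the connected Milnor fibre of the curve $f_1=f'=0$. Let $\sigma'$ be the action of $\sigma$ on $H^1(V')$, and let $\tau$ be an operator with Frame shape $[p]/[1]$. If $p\nmid k$, then $V^{\sigma^k}=(V')^{\sigma^k}$. If $p\mid k$, then $V^{\sigma^k}$ is a $p$-fold cover of a cone, totally branched over $(V')^{\sigma^k}$. In both cases $e(V^{\sigma^k})=1+\operatorname{tr}\big((\sigma'\otimes\tau)^k\big)$. Hence $\Delta=\det(1-t\,\sigma'\otimes\tau)$.

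For such a $p$-fold suspension, the Ebeling–Steenbrink formula ([ES, Theorem 10], in the form given in [E2, §4]) reads
$$\phi_M=\Delta\cdot[\operatorname{lcm}(p,q)]^{\gcd(p,q)}/[p].$$
In types H, Q and A respectively, we therefore have
$$\pi=\Delta,\qquad \pi=\frac{\Delta}{[1]},\qquad \pi=\frac{\Delta\,[q]^p}{[1]^{p-1}[p]}.\tag{2}$$
Dualizing and using (1), we obtain
$$\pi^*=\psi\,[h]^c\Big/\prod_{j=1}^{c+2}[u_j].\tag{3}$$
In types H and Q we have $c=1$ and $c=2$ respectively, and the $u_j$ are the weights. In type A we have $c=p$, and the $u_j$ are $w_2$, $w_3$ and $p$ copies of $h/q$.

The right side of (3) is Ebeling's $\tilde\phi_A$, so this also reproves his duality $\tilde\phi_A^*=\pi$.

### Step 2. The number 24

By Riemann–Roch, $\dim A_0=1$, $\dim A_1=g$, and
$$\dim A_k=(2k-1)(g-1)+\sum_i\big(k-\lceil k/\alpha_i\rceil\big)\qquad(k\ge2).$$
Since $\sum_k\lceil k/m\rceil t^k=t/([1][m])$, the Poincaré series is
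$$\frac{\prod[d_i]}{\prod[w_j]}=g+t+\sum_m b_m\left(\frac1{2[1]}-\frac{t}{[1][m]}\right).$$

Put $t=e^{-s}$ and multiply by $t^{-1/2}$. The bracket becomes
$$-\frac1{ms^2}+\frac12-\frac m{12}+\frac1{24m}+O(s),$$
so the right side becomes
$$\frac v{s^2}+2-\frac{\deg\psi}{12}-\frac v{24}+O(s).$$
On the left, use $[m]=t^{m/2}\,ms\,(1+m^2s^2/24+\cdots)$. Comparing the first three coefficients gives, for any Fuchsian ICIS,
$$v=\frac{\prod d_i}{\prod w_j},\qquad \sum d_i-\sum w_j=1,\tag{4}$$
$$\deg\psi+\frac v2\Big(1+\sum d_i^2-\sum w_j^2\Big)=24.\tag{5}$$

In types Q and A we have $w_2+w_3=d_1$, so (4) gives $w_1+w_4=h-1$.

In type A this says $d_1/q+h/p=h-1$. If $p=q=2$, then $d_1=h-2$. Otherwise $h-h/p-h/q$ is a positive integer equal to $1-(h-d_1)/q$. This forces
$$d_1=h,\qquad \frac1p+\frac1q+\frac1h=1,\qquad h\in\{3,4,6\}.\tag{6}$$

### Step 3. The four properties

**Property 1.** In every case we now have $\sum u_j=c(h-1)$. A factor $[m]$ of $\pi^*$ contributes $m-h/m$ to $\deg\Pi$. Hence
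$$\deg\Pi=\deg\psi+hv+h\sum_j\frac1{u_j}.$$
The left side of (5) exceeds $\deg\psi+hv$ by
$$\tfrac v2\Big((h-1)^2-\sum w_j^2\Big)=v(w_1w_2+w_1w_3+w_2w_3)$$
in type H. In types Q and A the excess is
$$\tfrac v2\Big((h-1)^2+d_1^2-\sum w_j^2\Big)=v(w_1w_4+w_2w_3)=h\Big(\frac1{w_2}+\frac1{w_3}+\frac{d_1}{w_1w_4}\Big).$$
Here $d_1/(w_1w_4)$ equals $1/w_1+1/w_4$ in type Q and $pq/h$ in type A. So the excess is always $h\sum1/u_j$, and $\deg\Pi=24$.

**Property 2.** Write $\pi^*=\prod[m]^{\kappa_m}$. The embedding is minimal, so all $u_j<h$. Also $-b_1\ge v>0$. Therefore $\chi_h=\kappa_h-\kappa_1\ge c-b_1\ge2$.

**Property 3.** By (3), $\sum\kappa_m=-2g$. Hence
$$\Pi(1)=\prod_m m^{\kappa_m}(h/m)^{-\kappa_m}=\Big(h^g\prod_m m^{\kappa_m}\Big)^2.$$

**Property 4.** First exclude case (6). Then (2) shows that $\pi$ has no pole except possibly at $t=1$, where $\Pi$ is finite. So it suffices to show that $\pi^*$ has no pole at a primitive $k$-th root of unity, for $k\mid h$ and $k>1$. By (3), this means
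$$\#\{j:k\mid u_j\}\le c+\#\{i:k\mid\alpha_i\}.$$

- *Type H.* The weights sum to $h-1$, so $k$ divides at most two of them. If it divides two, their coordinate plane contains a nonzero orbit of $X$. Hence $k$ divides some $\alpha_i$.
- *Type Q.* Since $w_1+w_4=w_2+w_3=h-1$, the integer $k$ divides at most two weights.
- *Type A with $p=q=2$.* Here $(u_j)=(w_2,w_3,w_4,w_4)$, so we may assume $k\mid w_4$. For each $j\in\{2,3\}$ with $k\mid w_j$, the $(z_j,z_4)$-plane lies in $W$. It contains a nonzero orbit of $X$, with isotropy order divisible by $k$. These orbits are distinct because the $z_4$-axis is not in $X$.

Now consider case (6). For $h=3$ or $4$, self-duality and property 2 make $\Pi$ a positive power of $[h]/[1]$.

For $h=6$, property 1 gives $\Pi=([6]/[1])^a([3]/[2])^{24-5a}$, which is a polynomial when $4\le a\le6$. The weights are $2,3,w_2,6-w_2$, so $\dim A_2\in\{1,2\}$. Also $p\in\{2,3\}$, and exactly $\dim A_1=g$ of the $u_j$ equal 1. Thus
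$$a=p+(2g-2+r)+g=p+1+\dim A_2\in\{4,5,6\}.\qquad\blacksquare$$

## 3. Proof of Theorem 3: the possible polynomials

The cyclotomic polynomial $\Phi_k$ has multiplicity $\sum_{k\mid m}\chi_m$ in $\Pi$. In particular $\Phi_h$ has multiplicity $a=\chi_h\ge2$, so $\varphi(h)\le12$.

If $h$ is a prime or the square of a prime, then $\Pi=([h]/[1])^a$ with $a(h-1)=24$. This gives $h=2,3,4,5,7,9,13$, and $\Pi$ is the Coxeter polynomial of $A_{h-1}^a$.

If $h\in\{21,26,28,36,42\}$, then $\Pi=\Phi_h^2$. Self-duality requires $2\mu(h)=\chi_1=-2$, where $\mu$ is the Möbius function. So $h=42$, and we put $S_{42}=\Phi_{42}^2$.

For the remaining $h$, the relations $\chi_{h/m}=-\chi_m$ give the forms below, in which all exponents must be nonnegative. A solution is labelled by a Niemeier root system if it is the Coxeter polynomial of that system. The other solutions are named $S_h$.

| $h$ | $\Pi$ | Degree | Solutions $(a,x,\dots)$ in degree 24 |
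|---|---|---|---|
| 6 | $\Phi_6^a\Phi_3^x\Phi_2^{2a-x}$ | $4a+x$ | $(6,0)\ D_4^6$; $(5,4)\ A_5^4D_4$; $(4,8)\ S_6$ |
| 10 | $\Phi_{10}^a\Phi_5^x\Phi_2^{2a-x}$ | $6a+3x$ | $(4,0)\ D_6^4$; $(3,2)\ A_9^2D_6$; $(2,4)\ S_{10}$ |
| 14 | $\Phi_{14}^a\Phi_7^x\Phi_2^{2a-x}$ | $8a+5x$ | $(3,0)\ D_8^3$ |
| 15 | $\Phi_{15}^a\Phi_5^x\Phi_3^{2a-x}$ | $12a+2x$ | $(2,0)\ S_{15}$ |
| 22 | $\Phi_{22}^a\Phi_{11}^x\Phi_2^{2a-x}$ | $12a+9x$ | $(2,0)\ D_{12}^2$ |
| 8 | $(\Phi_8\Phi_2)^a\Phi_4^x$ | $5a+2x$ | $(4,2)\ A_7^2D_5^2$; $(2,7)^\dagger$ |
| 16 | $(\Phi_{16}\Phi_2)^a(\Phi_8\Phi_4)^x$ | $9a+6x$ | $(2,1)\ A_{15}D_9$ |
| 12 | $\Phi_{12}^a\Phi_6^x(\Phi_4\Phi_2)^y\Phi_3^{a+x-y}$ | $6a+4x+y$ | $(4,0,0)\ E_6^4$; $(3,1,2)\ A_{11}D_7E_6$; $(2,2,4)\ S_{12}$; $(2,3,0)^\dagger$ |
| 18 | $\Phi_{18}^a(\Phi_9\Phi_3)^x\Phi_6^y\Phi_2^{a+y-x}$ | $7a+7x+3y$ | $(3,0,1)\ D_{10}E_7^2$; $(2,1,1)\ A_{17}E_7$ |
| 20 | $\Phi_{20}^a\Phi_{10}^x(\Phi_4\Phi_2)^y\Phi_5^{a+x-y}$ | $12a+8x-y$ | $(2,0,0)\ S_{20}$ |
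| 24 | $\Phi_{24}^a\Phi_{12}^x(\Phi_8\Phi_2)^y\Phi_6^z\Phi_4^{2x+y-z-a}\Phi_3^{a+z-y}$ | $8a+8x+5y+2z$ | $(2,1,0,0)\ S_{24}$ |
| 30 | $\Phi_{30}^a\Phi_{15}^x\Phi_{10}^y\Phi_6^z\Phi_5^{x+y-z}\Phi_3^{x+z-y}\Phi_2^{y+z-x}$ | $8a+13x+7y+z$ | $(3,0,0,0)\ E_8^3$; $(2,0,1,1)\ D_{16}E_8$ |

The two solutions marked $\dagger$ have $\Pi(1)=2^{11}$ and $3^5$, so property 3 excludes them.

There remain 21 Coxeter polynomials and seven polynomials $S_h$. They are exactly the self-dual Frame shapes with $\chi_h\ge2$ in Kondo's list [Ko], whose self-dual entries are reproduced in the last table of [E]. This proves Theorem 3, and hence Theorem 1. $\blacksquare$

## 4. The automorphisms, without Kondo's list

### Neighbours of Niemeier lattices

Let $N$ be a Niemeier lattice with roots, with Coxeter number $h$ and Weyl vector $\rho\in N$. Give $N\oplus\mathbb Z^2$ the norm $(x,m,m')^2=x^2-2mm'$. We use the "holy construction" of Conway and Sloane, proved uniformly by Borcherds [B, Chapter 2]: *the vector $\nu=(\rho,h,h+1)$ is isotropic, and $\nu^\perp/\nu$ is the Leech lattice.* The next lemma is its standard reading in terms of Kneser neighbours (compare [CL, Chapter 3]).

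**Lemma 4.** *Let $d\in\{h,h+1\}$. If $\gamma\in O(N)$ preserves $\mathbb Z\rho+dN$, then it preserves a Leech lattice in $N\otimes\mathbb Q$.*

*Proof.* Order the last two coordinates so that $\nu=(\rho,d,d')$. The map $(x,m,m')\mapsto x-m\rho/d$ identifies $\nu^\perp/\nu$ isometrically with a lattice $L\subset N\otimes\mathbb Q$.

Put $K=\{x\in N:d\mid(x,\rho)\}$. Its dual is $K^\vee=N+\mathbb Z\rho/d$. Then $K^\vee/K=N/K\oplus L/K$ is a hyperbolic plane over $\mathbb Z/d$, in which $L/K$ is the only isotropic complement of $N/K$. Since $\gamma$ preserves $N$ and $K^\vee$, it preserves $L$. $\blacksquare$

**(a) Coxeter polynomials with $\ell=h+1$ prime.** Take one irreducible component, with root lattice $Q$, weight lattice $P$ and Weyl group $\mathcal W$. Call a weight *regular* if its inner product with every root is nonzero modulo $\ell$.

The weights in the open fundamental alcove of $\mathcal W\ltimes\ell Q$ correspond to positive integer solutions of $\sum n_is_i=h+1$. The marks $n_i$ of the extended diagram sum to $h$, so there are exactly $|P/Q|$ solutions. Since $\ell\nmid|P/Q|$, we have $P/\ell Q\cong P/\ell P\times P/Q$. Hence the regular classes in $P/\ell P$ form one free $\mathcal W$-orbit, a fact due to Kac.

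Let $k$ be a primitive root modulo $\ell$. Both $\rho$ and $k\rho$ are regular. So $\gamma\rho\equiv k\rho$ for some $\gamma\in\mathcal W$, and $\gamma^h=1$. The characteristic polynomial of $\gamma$ has the root $k$ modulo $\ell$, so it is divisible by $\Phi_h$. An element of $\mathcal W$ with this property is a Coxeter element (Kostant; see [Sp, Theorem 4.2]).

Do this in every component and apply Lemma 4 with $d=\ell$. This settles all the Coxeter polynomials with $h=2,4,6,10,12,16,18,22,30$.

**(b) The systems $A_{h-1}^a$, and $S_{15}$.** A cyclic shift by $j$ places changes the Weyl vector of $A_{h-1}$ by $h$ times a glue vector of class $j$. So a glue word whose entries are all units gives a Coxeter element $\gamma$ that fixes $\rho$ modulo $hN$. Lemma 4 applies with $d=h$.

For $h=7,9,13$, take the words $(1,2,1,6)$, $(1,1,4)$, $(1,5)$ [CS, Table 16.1]. For $h=3$, take one of the 24 ternary Golay words of weight 12. For $h=5$, take instead the sixth power of the $E_8^3$ element from (a).

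The ternary Golay code has an automorphism of order 5 with two 5-cycles, and it acts on $N$ fixing $\rho$. It fixes one of the 24 words, so it commutes with the corresponding $\gamma$. Their product has Frame shape $\Phi_3(t)^2\Phi_3(t^5)^2=S_{15}$.

**(c) The system $D_8^3$.** Its Coxeter polynomial is the Frame shape of $-\gamma$, where $\gamma\in M_{24}$ has cycle type $1^37^3$.

### Turyn's construction

Let $E$ be the $E_8$ lattice. Take $J\in O(E)$ with $J^2=-1$, and put $M=(1+J)E$. The maximal totally singular subspace $M/2E$ of $E/2E$ has 64 totally singular complements $M'/2E$. For each of them,
$$\{(x_1,x_2,x_3)\in E^3:\ x_1\equiv x_2\equiv x_3 \bmod M,\ \ x_1+x_2+x_3\in M'\},$$
with the norm halved, is the Leech lattice [LM].

This lattice is invariant under permutations of the factors, and under $(s,s,s)$ whenever $s\in O(E)$ preserves $M$ and $M'$. It is also invariant under $(1,J,J)$, because $J$ acts trivially on $E/M$ and on $M/2E$.

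**(d) $S_{12}$, $S_{20}$ and $S_{10}$.** An element $s$ of order 3 or 5 that commutes with $J$ fixes one of the 64 complements. Thus $\beta=(s,Js,Js)$ acts on a Leech lattice.

In standard coordinates $E\subset\mathbb C^4$, let $J=i$ and let $s$ cycle three coordinates. Then $-\beta$ has shape $\Phi_{12}^2\Phi_6^2\Phi_4^4\Phi_2^4=S_{12}$.

Since 20 is a degree of $E_8$, some element of $O(E)$ has characteristic polynomial $\Phi_{20}$ [Sp, Theorem 3.4]. Write it as $Js$, with commuting factors of orders 4 and 5. Then $\beta$ has shape $\Phi_{20}^2\Phi_5^2=S_{20}$, and $-\beta^2$ has shape $S_{10}$.

**(e) $S_{24}$, $S_6$ and $A_7^2D_5^2$.** Let $\mathcal H$ be the Hurwitz quaternions, $\mathfrak p=(1+j)\mathcal H$ and $\omega=(-1+i+j+k)/2$. Use the model
$$E=\{(x,y)\in\mathcal H^2:x-y\in\mathfrak p\},\qquad J(x,y)=(jx,jy),\qquad s(x,y)=(jx\omega,ky\omega).$$
Then $s$ preserves $M=\{(x,y)\in\mathfrak p\times\mathfrak p:x-y\in2\mathcal H\}$, and $\Phi_{12}(s)=0$.

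Put $\eta=(1,1+2\omega)$ and $M'=\mathbb Z[s]\eta+2E$. We have $(\eta,\eta)=4$, and $(\eta,s^m\eta)=4\operatorname{Re}(j^m\omega^m)$ is even. So $M'/2E$ is totally singular.

Right multiplication by $\omega$ equals $s^4$ and makes $E/M$ a plane over $\mathbb F_4$. The vector $\eta$ is not in $\mathfrak p\times\mathfrak p$, while $\eta+s^3\eta$ is in $\mathfrak p\times\mathfrak p$ but not in $M$. These two vectors therefore span $E/M$, so $M'/2E$ is a complement.

Let $u=J^{-1}s$, so that $u(x,y)=(x\omega,-iy\omega)$. Then
$$\gamma(x_1,x_2,x_3)=(sx_2,ux_1,ux_3)$$
acts on the Leech lattice. The map $u$ has shape $\Phi_3^2\Phi_{12}$, and $su(x,y)=(jx\omega^2,-jy\omega^2)$ has shape $\Phi_{12}^2$. Hence $\gamma$ has shape $\Phi_{24}^2\Phi_{12}\Phi_3^2=S_{24}$.

It follows that $-\gamma^4$ has shape $S_6$. Likewise $-\gamma^3$ has shape $\Phi_8^4\Phi_4^2\Phi_2^4$, the Coxeter polynomial of $A_7^2D_5^2$.

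### One gluing

**(f) $S_{42}$.** Let $L=A_2\otimes A_6$, and let $\omega$ and $\xi$ be the Coxeter elements of the two factors. Then $\omega\xi$ has shape $\Phi_{21}$, and $21L^\vee\subset L$.

Choose $\lambda\in\mathbb Z[\omega,\xi]$ with $\lambda\equiv\xi+\xi^2+\xi^4\pmod3$ and $\lambda\equiv3-\omega\pmod7$. Then $\lambda\bar\lambda\equiv-1\pmod{21}$. Therefore
$$\{(x,y)\in L^\vee\oplus L^\vee:\ y\equiv\lambda x\bmod L\}$$
is integral, unimodular and $\omega\xi$-invariant. It is even because it contains $L\oplus L$ with odd index.

Suppose it has a root. The orbit of that root spans a root lattice of rank 12 whose components are permuted transitively by $\omega\xi$. The trace there is $\mu(21)\ne0$, so there is one component, $A_{12}$ or $D_{12}$. Isometries of these lattices are signed permutations of at most 13 coordinates, which have no eigenvalue of order 21.

So there are no roots, and this is the Leech lattice by Conway's characterization [CS, Chapter 12]. The isometry $-\omega\xi$ has shape $S_{42}$. All 28 polynomials are now realized.

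## Appendix. The symbol $\pi$ is always defined

In [E] this is read off from the classification. Here is a direct argument, using degree estimates of the kind found in [CCC].

Sort the weights and degrees increasingly, and put $X_i=\{f_1=\dots=f_i=0\}$. The remaining $n-2-i$ equations cut the singular locus of $X_i$ down to the origin. So this locus has codimension at least 2, and $X_i$ is normal and irreducible. We claim that
$$d_i\ge2w_{i+1},\qquad d_i\ge w_i+w_{i+2}.\tag{7}$$
If the first inequality failed, $X_i$ would contain, and hence equal, the linear space $z_1=\dots=z_i=0$. If the second failed, $X_i$ would be singular along $z_1=\dots=z_{i+1}=0$.

Moreover, $X$ either avoids the punctured $z_n$-axis or is smooth along it. Hence
$$h\ge2w_n\quad\text{or}\quad d_1\ge w_1+w_n.\tag{8}$$

For $n\ge4$, summing (7) and using (4) gives $w_3+\dots+w_{n-2}\le1$. Thus $n\le5$. If $n=5$, then $w_3=1$, $d_1=2$ and $h=1+w_5$. So (8) forces three quadrics.

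Let $n=4$ and $a=w_1$. Then $d_1=w_1+w_3+\epsilon$ and $h=w_2+w_4+1-\epsilon$, with $\epsilon\in\{0,1\}$. For the successive gaps $x,y,z$ between the weights, (7) and (8) say
$$x\le y+\epsilon,\qquad y\le z+1-\epsilon,\qquad (y+z\le1-\epsilon\ \text{ or }\ z\le\epsilon).$$
Together with $d_1\le h$, this leaves the following.

| $h-d_1$ | Weights minus $a$ |
|---|---|
| 1 | $(0,0,0,0)$, $(0,0,1,1)$, $(0,1,1,2)$, $(0,1,2,3)$ |
| 2 | $(0,0,0,1)$, $(0,1,2,2)$, $(0,2,3,4)$ |
| 0 | $(0,1,1,1)$, $(0,0,0,1)$, $(0,0,1,2)$ |

Up to order, the first row has the weights of type Q, and the second has those of type A with $p=q=2$. Being an ICIS is an open condition, so we may take general equations without linear terms. The weighted homogeneous splitting lemma puts $f_1$ in normal form. In the second row we also complete the square in $f$.

In the last row $a\mid h$. Otherwise the $z_1$-axis would lie in $X$, and smoothness along it would make two of the other weights congruent to $h$ modulo $a$. In each of the three patterns this again gives $a\mid h$.

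Since $h$ is $2a+2$, $2a+1$, $2a+2$ respectively, we get $a\le2$, $a=1$, $a\le2$. Put $q=h/a$ and $f_1=z_1^q+z_2z_3$. Representatives of type A are given, respectively, by
$$f=z_2^2+z_3^2+z_4^2,\qquad f=z_2^3+z_1z_3+z_4^3,\qquad f=z_2^q+z_1z_3+z_4^2.$$

Each representative satisfies $\sum d_i-\sum w_j=1$, so it is Fuchsian [D]. It has the same signature as $X$, because the Poincaré series in Step 2 determines the signature.
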